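\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{irem}[ithm]{Remark}

\title{Density Degree Sets of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

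\begin{document}

\begin{abstract}
The density degree set of a smooth projective curve over a number field consists of the integers $e$ for which the curve has infinitely many points of degree $e$. We determine exactly which sets occur after dividing by the index of the curve. They are the sets of greatest common divisor $1$ that are closed under integer linear combinations with all coefficients at least $2$. The L\"uroth semigroup can be prescribed at the same time, and every numerical semigroup occurs. We also determine all scaling limits of potential density degree sets.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, and call a variety \defi{nice} if it is smooth, projective and geometrically integral. Write $\nn=\{1,2,3,\dots\}$. The subject of this paper is the \defi{density degree set} of a nice curve $C/k$,
\[\delta(C/k):=\{e\in\nn : C \text{ has infinitely many closed points of degree } e\},\]
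together with the \defi{potential density degree set} $\wp(C)$, which is the union of the sets $\delta(C/K)$ over all finite extensions $K/k$. Faltings' theorem on rational points says that $1\in\wp(C)$ only when $C$ has genus at most $1$.

Two simpler invariants bound $\delta(C/k)$ on either side. The first is the \defi{L\"uroth semigroup} of Moh and Heinzer \cite{MH},
\[\Lambda(C/k):=\{\deg\varphi : \varphi\colon C\to\pp^1_k \text{ nonconstant}\}.\]
The second is the \defi{index} $\ind(C/k)$, the greatest common divisor of the degrees of closed points. By Hilbert's irreducibility theorem,
\begin{equation}\label{sandwich}
\Lambda(C/k)\subseteq\delta(C/k)\subseteq\ind(C/k)\cdot\nn .
\end{equation}
If $C$ has genus $g$, then by Riemann--Roch the three sets agree in degrees at least $2g$ \cite[Proposition 5.1.1]{VV}. Thus $\delta(C/k)/\ind(C/k)$ is a cofinite subset of $\nn$, and $\Lambda(C/k)/\ind(C/k)$ is a \defi{numerical semigroup}, by which we mean a cofinite subset of $\nn$ closed under addition. We study the inverse problem: which cofinite sets, and which numerical semigroups, arise in this way?

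Most earlier work concerns the least elements of these sets. Abramovich--Harris \cite{AH} and Frey \cite{Frey} showed that $\min\Lambda(C/k)\leq 2\min\delta(C/k)$, and Smith--Vogt \cite[Theorem 1]{SV} realized every pair of minima permitted by this inequality and \eqref{sandwich}. Curves for which the minimum is small were classified by Harris--Silverman \cite{HS}, Abramovich--Harris \cite{AH} and Kadets--Vogt \cite{KV}. Less is known about the sets as a whole. Greco--Raciti \cite{GR} studied the gaps of the L\"uroth semigroup of a plane curve, and the possible density degree sets in genus $1$ and $2$ are listed in \cite[Lemma 2.3]{BFGPRV}. Viray and Vogt proved that $\delta(C/k)$ is closed under multiplication by positive integers, but need not be closed under addition, and they asked whether $\wp(C)$ is closed under addition \cite[\S 5 and Question 7.1.1]{VV}. Galarraga \cite{Gal} recently found curves of genus $7$ with $2,3\in\wp(C)$ and $5\notin\wp(C)$. This leaves open what additive structure these sets do have.

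For a set $\Sigma$ of positive real numbers, put
\[\Sigma^\circ:=\{n_1s_1+\dots+n_rs_r : r\geq1,\ s_i\in\Sigma,\ n_i\in\nn,\ n_i\geq2\}.\]
We say that $\Sigma$ is \defi{admissible} if $\Sigma^\circ\subseteq\Sigma$. The smallest admissible set containing $\Sigma$ is $\Sigma\cup\Sigma^\circ$. The arguments of \cite{AH} and \cite{VV} show that $\delta(C/k)$ is admissible. Our first result is that, once the index is divided out, there is no other constraint.

\begin{ithm}\label{main}
Let $k$ be any number field and let $\Delta\subseteq\nn$. There is a nice curve $C/k$ with
\[\delta(C/k)=\ind(C/k)\cdot\Delta\]
if and only if $\Delta$ is admissible and $\gcd\Delta=1$.
\end{ithm}

We deduce this from a sharper statement. It prescribes the L\"uroth semigroup as well, allows almost any index, and persists under all extensions of the ground field.

\begin{ithm}\label{main_pairs}
For subsets $\Lambda\subseteq\Delta\subseteq\nn$, the following are equivalent.
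\begin{enumerate}
\item Some nice curve $C$ over some number field $k$ has $\Lambda(C/k)=\ind(C/k)\cdot\Lambda$ and $\delta(C/k)=\ind(C/k)\cdot\Delta$.
\item $\Lambda$ is a numerical semigroup, and $2d,3d\in\Lambda$ for every $d\in\Delta$.
\item There is an integer $w$ with the following property. For every number field $k$ and every $M\in\nn$ with at least $w$ distinct prime factors, there is a nice curve $C/k$ of index $M$ with
\[\Lambda(C/k)=M\Lambda,\qquad \delta(C/k)=M\Delta,\]
and with $\Lambda(C/K)\cap M\nn=M\Lambda$ and $\delta(C/K)\cap M\nn=M\Delta$ for all finite extensions $K/k$.
\end{enumerate}
\end{ithm}

The integers $M$ allowed in (3) have natural density $1$. Taking $\Delta=\Lambda$, we see that for every numerical semigroup $\Lambda$ and almost every $M$, the set $M\Lambda$ is the L\"uroth semigroup of a curve over $\qq$. Theorem \ref{main_pairs} also decides every question of the type raised by Viray and Vogt. Theirs is the case $r=2$, $n_1=n_2=1$ of the next corollary.

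\begin{icor}\label{main_laws}
Let $n_1,\dots,n_r\in\nn$. The implication
\[d_1,\dots,d_r\in\delta(C/k)\quad\Longrightarrow\quad n_1d_1+\dots+n_rd_r\in\delta(C/k)\]
holds for all nice curves $C/k$ and all $d_i$ if and only if $r=1$ or every $n_i$ is at least $2$. The same is true with $\wp(C)$ in place of $\delta(C/k)$.
\end{icor}

For curves with a rational point, and for the sets $\wp(C)$, there is no index to divide by, and we rescale by the minimum instead. Say that a sequence of sets $A_j\subseteq\nn$ has \defi{limit shape} $\Sigma$ if every point of $\Sigma$ is the limit of a sequence $x_j\in A_j/\min A_j$, and every finite subsequential limit of such a sequence lies in $\Sigma$.

\begin{ithm}\label{main_limits}
Let $k$ be any number field, and let $\Sigma\subseteq[1,\infty)$ be a closed set containing $1$. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is admissible.
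\item $\Sigma$ is the limit shape of $\delta(C_j/k)$ for some nice curves $C_j/k$ with $C_j(k)\neq\emptyset$.
\item $\Sigma$ is the limit shape of $\wp(C_j)$ for some nice curves $C_j/k$.
\end{enumerate}
Moreover, $\Sigma$ is a limit shape of L\"uroth semigroups of curves over $\kb$ if and only if it is closed under addition.
\end{ithm}

\begin{irem}\label{rem_scale}
The scaling cannot be dropped from Theorem \ref{main}. The smallest admissible set containing $2$ and $3$ is
\[\Delta=\nn\smallsetminus\{1,5,7,11\}.\]
By Theorem \ref{main_pairs}, $M\Delta$ is a density degree set for almost every $M$. But $\Delta$ itself is not, because $2,3\in\delta(C/k)$ forces $11\in\delta(C/k)$ (Proposition \ref{index_one}). We do not classify the density degree sets of curves of one fixed index.
\end{irem}

To prove Theorem \ref{main_pairs} we need a curve with many maps of prescribed degrees to $\pp^1$ and to elliptic curves, and with no other source of low degree points. We add these maps one at a time, by passing from a curve $Y$ to an ample curve $C$ on the surface $Y\times X$, where $X$ is the target of the new map. A congruence condition at one prime makes the index grow at each step.

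The main task is to compare $\delta(C/K)$ with the invariants of $Y$ and $X$. By Faltings' theorem and an argument of Abramovich--Harris, infinitely many points of degree $e$ give basepoint-free pencils of degree $2e$. By Bogomolov's inequality these pencils extend to the surface. Smith and Vogt \cite{SV} combined these two tools to bound $\min\delta(C/k)$, extending work of Debarre--Klassen \cite{DK} on plane curves; Levin \cite{Levin} gave a finiteness criterion for curves in a product by a different method. We need information far above the minimum. We show that the extended pencils have so few base points that the degree $e$ points themselves are cut out by curves on $Y\times X$, up to a small residual divisor. The residual degrees, accumulated over all the steps, stay below the index, and this turns an approximate description into an exact one.

\section{Linear Series on Curves in a Product}

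In this section $k$ may be any field of characteristic $0$. Divisors and line bundles are defined over $k$ unless we say otherwise, and $\delta(C)$ and $\Lambda(C)$ are defined over $k$ by the formulas of the introduction. The goal is Theorem \ref{product_geometric}.

Since $k$ is infinite, a globally generated line bundle on a nice curve is generated by two sections, and the first of them may be any given nonzero section. Hence $\Lambda_0(C):=\Lambda(C)\cup\{0\}$ is the set of degrees of globally generated line bundles on $C$. In particular it is closed under addition.

Let $W_eC\subseteq\Pic^eC_\kb$ be the closed locus of effective classes. We begin with a form of \cite[Lemma 1]{AH}; see also the proof of \cite[Proposition 5.2.1]{VV}.

\begin{lem}\label{doubling}
Let $\cP$ be an infinite set of closed points of degree $e$ on a nice curve $C$, with $h^0(C,P)=1$ for all $P\in\cP$. Suppose that their classes lie in a translate $T\subseteq W_eC$ of an abelian variety. Then $|P_1+\dots+P_n|$ is basepoint-free for all $n\geq2$ and all $P_1,\dots,P_n\in\cP$.
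\end{lem}

\begin{proof}
Fix $y\in C(\kb)$, and let $U\subseteq T$ be the open set of classes $u$ with $h^0(u-y)=0$. It is nonempty, since it contains the class of any $P\in\cP$ that does not contain $y$. Every class in $U$ is represented by an effective divisor on $C_\kb$ that avoids $y$.

Choose any $u_3,\dots,u_n\in U$ and put $v=\sum_i[P_i]-\sum_{i\geq3}u_i$. The map $u\mapsto v-u$ is an automorphism of the irreducible variety $T$, so there is $u_1\in U$ with $u_2:=v-u_1\in U$. Then $\sum_i[P_i]=\sum_iu_i$ is represented by an effective divisor that avoids $y$.
\end{proof}

\subsection{Extending pencils to the surface}

We use Bogomolov's inequality in the following form \cite[Theorem 3.4.1]{HL}.

\begin{thm}[Bogomolov]\label{bogomolov}
Let $F$ be a vector bundle of rank $2$ on a smooth projective surface over $\kb$, and let $H$ be an ample divisor. If $c_1(F)^2>4c_2(F)$, then $F$ has a saturated invertible subsheaf $L$ with $2L\cdot H>c_1(F)\cdot H$.
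\end{thm}

Such a subsheaf is unique, because a second one has larger $H$-degree than the torsion-free sheaf $F/L$ and so maps to zero in it. Consequently, if $F$ and $H$ are defined over $k$, then so is $L$.

The next proposition is essentially due to Reider \cite{Reider}; compare \cite{Laz} and \cite[\S 2.1]{SV}. We give the proof because we need the divisor over $k$, together with a bound on the residual part.

\begin{prop}\label{extension}
Let $S$ be a nice surface and $C\subset S$ a nice ample curve. Let $\Gamma$ be an effective divisor on $C$ of degree $e$, where $0<e<C^2/4$, and suppose that $|\Gamma|$ is basepoint-free. Then there is an effective divisor $D$ on $S$, not containing $C$, such that
\begin{enumerate}
\item $|D|$ has finite base locus,
\item $D|_C=\Gamma+Z$ for an effective divisor $Z$,
\item $\deg Z\leq D^2\leq 4e^2/C^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose sections $t_0,t_1$ generating $\cO_C(\Gamma)$, with $\operatorname{div}t_0=\Gamma$. They define an exact sequence
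\[0\to F\to\cO_S^{\oplus2}\to\cO_C(\Gamma)\to0,\]
in which $F$ is locally free of rank $2$, with $c_1(F)=-C$ and $c_2(F)=e$. As $C^2>4e$, Theorem \ref{bogomolov} gives a saturated subsheaf $\cO_S(-D)\subset F$, defined over $k$, with $C\cdot D<C^2/2$. The corresponding section $s=(s_0,s_1)$ of $F(D)\subset\cO_S(D)^{\oplus2}$ has finitely many zeros as a section of $F(D)$. Therefore
\begin{equation}\label{c2}
0\leq c_2(F(D))=e-C\cdot D+D^2 .
\end{equation}

Since $(D-C)\cdot C<0$, no nonzero section of $\cO_S(D)$ vanishes along $C$. On $C$ we have $s_0t_0+s_1t_1=0$, so
\[(s_0,s_1)|_C=(-ut_1,\,ut_0)\]
for a nonzero section $u$ of $\cO_C(D|_C-\Gamma)$. Take $D=\operatorname{div}s_1$ and $Z=\operatorname{div}u$. This gives (2). The common zeros of $s_0$ and $s_1$ on $C$ lie in $Z$. Away from $C$ they are zeros of $s$ as a section of $F(D)$, since there $F=\cO_S^{\oplus 2}$. This gives (1).

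By \eqref{c2}, $\deg Z=C\cdot D-e\leq D^2$. The Hodge index theorem gives
\[D^2\leq\frac{(C\cdot D)^2}{C^2}\leq\frac{C\cdot D}{2}.\]
Hence $C\cdot D\leq e+(C\cdot D)/2$, so $C\cdot D\leq2e$ and $D^2\leq4e^2/C^2$.
\end{proof}

\subsection{Curves on \texorpdfstring{$Y\times X$}{Y x X}}\label{setup}

Let $Y$ and $X$ be nice curves such that
\begin{equation}\label{independent}
X(k)\neq\emptyset\qquad\text{and}\qquad\Hom(\Jac Y_\kb,\Jac X_\kb)=0 .
\end{equation}
Put $S=Y\times X$, with projections $p$ to $Y$ and $q$ to $X$.

\begin{lem}\label{kunneth}
Every line bundle on $S$ has the form $L\boxtimes N$, for line bundles $L$ on $Y$ and $N$ on $X$. Any two effective divisors on $S$ have nonnegative intersection number. If the base locus of $L\boxtimes N$ contains no geometric fiber of $p$ or $q$, then $L$ and $N$ are globally generated.
\end{lem}

\begin{proof}
By the second condition in \eqref{independent}, $\Pic S_\kb=\Pic Y_\kb\times\Pic X_\kb$. Given a line bundle $A$ on $S$, let $L$ be its restriction to $Y\times\{x_0\}$, where $x_0\in X(k)$. Then $A\otimes p^*L^{-1}$ is trivial on the geometric fibers of $q$, so it is the pullback of a line bundle $N$ on $X$.

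By the K\"unneth formula, $H^0(L\boxtimes N)=H^0(L)\otimes H^0(N)$. So the \defi{bidegree} $(\deg L,\deg N)$ of an effective divisor has nonnegative entries. Classes of bidegrees $(y,x)$ and $(y',x')$ have intersection number $yx'+xy'$, which proves the second claim. The K\"unneth formula also shows that the base locus of $L\boxtimes N$ is $(\Bs L\times X)\cup(Y\times\Bs N)$, which proves the third.
\end{proof}

Now let $C\subset S$ be a nice curve of degree $a\geq1$ over $Y$ and of degree $b\geq1$ over $X$. Then $C$ is ample, and
\[C^2=2ab,\qquad C\cdot(L\boxtimes N)=a\deg L+b\deg N.\]
The degrees accounted for by the two factors are those in the sets
\[\Lambda_S:=\big(a\Lambda_0(Y)+b\Lambda_0(X)\big)\smallsetminus\{0\},\qquad
\delta_S:=\Lambda_S\cup a\,\delta(Y)\cup b\,\delta(X).\]

\begin{thm}\label{product_geometric}
Let $e$ be a positive integer less than $ab/8$, and put $\eta=8e^2/(ab)$.
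\begin{enumerate}[(a)]
\item If $e\in\Lambda(C)$, then $\Lambda_S$ meets the interval $[e,e+\eta]$.
\item Suppose that $\cP$ is an infinite set of closed points of degree $e$ on $C$ such that $|P+Q|$ is basepoint-free for all $P,Q\in\cP$. Then $\delta_S$ meets $[e,e+\eta]$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Proposition \ref{extension} to a fiber of a degree $e$ map to $\pp^1$. The resulting divisor $D$ has $e\leq C\cdot D\leq e+2e^2/(ab)$. As $|D|$ has finite base locus, Lemma \ref{kunneth} shows that $C\cdot D\in\Lambda_S$.

(b) Note that $\eta<e$. We first show that every $P\in\cP$ lies on a prime divisor $G_P$ of $S$ with
\begin{equation}\label{GP}
e\leq C\cdot G_P\leq e+\eta .
\end{equation}
Fix $P$. For $Q\in\cP\smallsetminus\{P\}$, the divisor $P+Q$ has degree $2e<C^2/4$. Proposition \ref{extension} gives an effective divisor $D_Q$, not containing $C$, with
\[D_Q|_C=P+Q+Z_Q,\qquad \deg Z_Q\leq D_Q^2\leq\eta .\]
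Since $C\cdot D_Q<3e$, only finitely many bidegrees occur. Choose $Q\neq Q'$ such that $D_Q$ and $D_{Q'}$ have the same bidegree. Write $D_Q=G+R$ and $D_{Q'}=G+R'$, where $G,R,R'$ are effective and $R,R'$ have no common component. By Lemma \ref{kunneth},
\[R\cdot R'\leq D_Q\cdot D_{Q'}=D_Q^2<e .\]
A closed point of degree $e$ on $R\cap R'$ would contribute at least $e$ to $R\cdot R'$. Since $P$ lies on both $D_Q$ and $D_{Q'}$, it must lie on a prime component $G_P$ of $G$. We then have
\[P\leq G_P|_C,\qquad G_P|_C\leq P+Q+Z_Q,\qquad G_P|_C\leq P+Q'+Z_{Q'}.\]
The point $Q$ does not occur in $P+Q'+Z_{Q'}$, because $\deg Z_{Q'}<e$. Hence $G_P|_C\leq P+Z_Q$, and \eqref{GP} follows.

Suppose that some $G_P$ dominates both $Y$ and $X$. Its geometric components are Galois conjugate, so none of them is a fiber. The base locus of $|G_P|$ is contained in $G_P$, and so $C\cdot G_P\in\Lambda_S$ by Lemma \ref{kunneth}.

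Otherwise each $G_P$ is the fiber of $p$ over $p(P)$ or the fiber of $q$ over $q(P)$, since fibers over closed points are integral. Suppose that the first case occurs for infinitely many $P$. For these we have $C\cdot G_P=a\deg p(P)$, so by \eqref{GP} the degree of $p(P)$ takes some value $y$ infinitely often. As $p|_C$ is finite, $y\in\delta(Y)$. Thus $ay\in\delta_S\cap[e,e+\eta]$. The second case is the same, with $q$, $X$ and $b$ in place of $p$, $Y$ and $a$.
\end{proof}

\section{Arithmetic Consequences}

From now on $k$ is a number field, and we fix an embedding $\kb\subset\cc$.

\subsection{Points of low degree}

The Diophantine input is the following case of the Mordell--Lang conjecture.

\begin{thm}[Faltings \cite{Faltings}]\label{faltings}
Let $J$ be an abelian variety over $k$. The Zariski closure in $J_\kb$ of any subset of $J(k)$ is a finite union of translates of abelian subvarieties. In particular, a nice curve of genus at least $2$ has finitely many $k$-points.
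\end{thm}

\begin{lem}\label{necessity}
Let $C/k$ be a nice curve and let $e\in\delta(C/k)$. If $e\notin\Lambda(C/k)$, then $C$ has a set $\cP$ of points of degree $e$ as in Lemma \ref{doubling}. In all cases $ne\in\Lambda(C/k)$ for every $n\geq2$. The sets $\delta(C/k)$ and $\wp(C)$ are admissible.
\end{lem}

\begin{proof}
Suppose that $e\notin\Lambda(C/k)$. If $P$ is a closed point of degree $e$, a nonconstant function in $H^0(C,P)$ would have polar divisor exactly $P$, and so would have degree $e$. Hence $h^0(C,P)=1$. Identify $\Pic^eC$ with the Jacobian by means of one such point. By Theorem \ref{faltings}, the closure of the set of classes of degree $e$ points is a finite union of abelian translates, all contained in $W_eC$. One of them contains the classes of infinitely many of the points, and this gives $\cP$. Lemma \ref{doubling} now shows that $ne\in\Lambda(C/k)$ for $n\geq2$. When $e\in\Lambda(C/k)$ this is clear.

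Since $\Lambda(C/k)$ is closed under addition, $\delta(C/k)^\circ\subseteq\Lambda(C/k)\subseteq\delta(C/k)$. In the same way $\wp(C)^\circ\subseteq\Lambda(C/\kb)\subseteq\wp(C)$, because $\Lambda(C/\kb)$ is the union of the $\Lambda(C/K)$ over finite extensions $K/k$.
\end{proof}

\begin{cor}\label{product}
Let $C\subset S=Y\times X$ be as in \S\ref{setup}, over a number field $k$, and let $e<ab/8$. If $e$ lies in $\Lambda(C/k)$ (resp.\ $\delta(C/k)$), then some $e'$ in $\Lambda_S$ (resp.\ $\delta_S$) satisfies $0\leq e'-e\leq 8e^2/(ab)$.
\end{cor}

\begin{proof}
If $e\in\Lambda(C/k)$, use Theorem \ref{product_geometric}(a). If $e\in\delta(C/k)\smallsetminus\Lambda(C/k)$, then Lemmas \ref{necessity} and \ref{doubling} supply the hypothesis of Theorem \ref{product_geometric}(b).
\end{proof}

\subsection{Elliptic curves and the index}

The construction needs three further lemmas, all proved by standard arguments. The first two provide points whose degrees lie outside the L\"uroth semigroup; for the second, compare \cite[\S 3]{VV}.

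\begin{lem}\label{elliptic_supply}
For every abelian variety $J$ over $\kb$, there is an elliptic curve $E/\qq$ of positive rank with $\Hom(J,E_\kb)=0$.
\end{lem}

\begin{proof}
For a prime $\ell$, an elliptic curve with $j$-invariant $1/\ell$ has potentially good reduction exactly away from $\ell$. These curves are therefore pairwise nonisogenous over $\kb$, and one of them, say $y^2=f(x)$ over $\qq$, is not an isogeny factor of $J$. By Northcott's theorem it has finitely many torsion points of degree at most $2$. So $(t,\sqrt{f(t)})$ has infinite order for some $t\in\qq$, and we take $E$ to be the twist $f(t)y^2=f(x)$.
\end{proof}

\begin{lem}\label{elliptic_fibers}
Let $f\colon C\to E$ be a morphism from a nice curve to an elliptic curve of positive rank over $k$. If $\pi_1(C(\cc))\to\pi_1(E(\cc))$ is surjective, then $\deg f\in\delta(C/k)$.
\end{lem}

\begin{proof}
It suffices to show that only finitely many unramified fibers over $E(k)$ are reducible. Let $\widetilde C\to E$ be the Galois closure of $f$ over $k$. Its group $G$ permutes the sheets of $f$ transitively, and $C=\widetilde C/G_1$, where $G_1$ is the stabilizer of a sheet. If the unramified fiber over $x\in E(k)$ is reducible, then a decomposition group $H$ over $x$ is intransitive, and $x$ lifts to a $k$-point of $\widetilde C/H$.

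Suppose that this happens for infinitely many $x$. Then for some intransitive $H$ the curve $\widetilde C/H$ has infinitely many $k$-points. It is therefore nice of genus at most $1$, and by Riemann--Hurwitz it is \'etale over $E$. So $H$ contains the normal subgroup $I$ generated by all inertia groups, and $I$ is intransitive. Then $f$ factors through $\widetilde C/IG_1$, which is a geometrically connected \'etale cover of $E$ of degree greater than $1$. This contradicts the hypothesis on fundamental groups.
\end{proof}

The third lemma forces the index to be large. It uses the familiar principle that the special fiber of a model constrains the degrees of points; see \cite{GLL} and \cite{CV} for general results of this kind.

\begin{lem}\label{index}
Let $Y$ and $X$ be nice curves over $k$, with very ample line bundles $L$ and $N$ of degrees $b\geq2$ and $a\geq2$.
\begin{enumerate}[(a)]
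\item If $m$ divides $a$ and $b$, then $|L\boxtimes N|$ contains a nice curve whose index is divisible by $m$.
\item If $Y$ and $X$ have $k$-points, then $|L\boxtimes N|$ contains a nice curve with a $k$-point.
\end{enumerate}
\end{lem}

\begin{proof}
Smooth members of the very ample system $|L\boxtimes N|$ are geometrically connected, hence nice. By Bertini's theorem a general member through a given $k$-point is smooth, which proves (b).

For (a), the uniform position theorem \cite[Lemma, p.~111]{ACGH} says that the generic divisors in $|L|$ and $|N|$ have geometric Galois groups $S_b$ and $S_a$. Apply Hilbert's irreducibility theorem on $|L|\times|N|$. We obtain sections $\sigma$ of $L$ and $\tau$ of $N$ whose divisors are reduced and have joint Galois group $S_b\times S_a$. For all but finitely many primes $\mathfrak p$ of $k$, these data extend over the local ring $R$ at $\mathfrak p$ to smooth projective curves $\mathcal Y,\mathcal X$, line bundles $\mathcal L,\mathcal N$, and sections whose zero schemes are finite \'etale over $R$. By Chebotarev's theorem we may choose such a $\mathfrak p$ whose Frobenius is a pair consisting of a $b$-cycle and an $a$-cycle. The reductions of $\sigma$ and $\tau$ then vanish at single closed points $\bar y$ and $\bar x$, of degrees $b$ and $a$ over $R/\mathfrak p$.

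The module $V=H^0(\mathcal Y\times_R\mathcal X,\mathcal L\boxtimes\mathcal N)$ is an $R$-lattice in $H^0(L\boxtimes N)$, so the coset $\sigma\boxtimes\tau+\mathfrak pV$ is Zariski dense in that vector space. Choose $s$ in this coset with smooth divisor $C\subset Y\times X$. Let $P$ be a closed point of $C$. Its closure in $\mathcal Y\times_R\mathcal X$ is finite and flat of degree $\deg P$ over $R$, and $s$ vanishes on it. Each point of its special fiber therefore lies over $\bar y$ or over $\bar x$, and has residue degree divisible by $m$. Summing with multiplicities, we find that $m$ divides $\deg P$.
\end{proof}

\subsection{A tower of curves}

The existence statements of the introduction all come from the next theorem.

\begin{thm}\label{tower}
Let $\Lambda$ be a numerical semigroup, and let $\Lambda\subseteq\Delta\subseteq\nn$ with $2\Delta\cup3\Delta\subseteq\Lambda$. There is an integer $w$ with the following property. For every number field $k$ and every $M\in\nn$ with at least $w$ distinct prime factors, there is a nice curve $C/k$ such that for all finite extensions $K/k$,
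\begin{align*}
M\Lambda&\subseteq\Lambda(C/K)\subseteq\{e\in\nn:\lceil e/M\rceil\in\Lambda\},\\
M\Delta&\subseteq\delta(C/K)\subseteq\{e\in\nn:\lceil e/M\rceil\in\Delta\}.
\end{align*}
The curve may be chosen to have index divisible by $M$. Alternatively, it may be chosen to have a $k$-point.
\end{thm}

\begin{proof}
The hypothesis implies that $xd\in\Lambda$ for all $d\in\Delta$ and all integers $x\geq2$. Choose $d_0,d_1,\dots,d_r\in\Delta$, with $r\geq 1$, such that $d_0$ and $d_1$ are coprime elements of $\Lambda$, the $d_j$ lying in $\Lambda$ generate $\Lambda$, and every element of the finite set $\Delta\smallsetminus\Lambda$ appears. Let $B$ be an integer at least as large as every $d_j$ and every element of $\nn\smallsetminus\Lambda$. Put
\[T=16r(B+1)^2,\qquad \theta=\frac1{2r},\qquad w=r(T+r).\]

\smallskip\noindent\textbf{Step 1: Factoring $M$.}
List the maximal prime power divisors of $M$ in increasing order. Cut the list into $r$ consecutive blocks, where the $j$th block has $T+j-1$ terms, except that the last block also takes any remaining terms. Let $m_j$ be the product of the $j$th block. Each block is longer than the one before, and all terms after the first block exceed $T$. So $M=m_1\cdots m_r$, the $m_j$ are pairwise coprime, and
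\[m_1\geq T,\qquad m_j\geq Tm_{j-1}\quad(j\geq2).\]
Put $M_j=m_1\cdots m_j$, and define
\[a_1=m_1d_0,\qquad a_j=m_j\quad(j\geq2),\qquad b_j=M_jd_j\quad(j\geq1).\]
Note that $m_j$ divides $a_j$ and $b_j$, and that $a_jb_j\geq TM_j$.

\smallskip\noindent\textbf{Step 2: Building the curves.}
Let $C_0=X_0=\pp^1_k$. For $j=1,\dots,r$ we construct a nice curve
\[C_j\subset C_{j-1}\times X_j\]
of degree $a_j$ over $C_{j-1}$ and of degree $b_j$ over $X_j$, whose genus $g_j$ satisfies
\begin{equation}\label{genus}
2g_j-2\leq4B^2m_jM_j .
\end{equation}
It follows that for $0\leq i\leq j$ the composite map $C_j\to X_i$ has degree $M_jd_i$.

If $d_j\in\Lambda$, let $X_j=\pp^1_k$. Otherwise let $X_j$ be the base change to $k$ of an elliptic curve given by Lemma \ref{elliptic_supply} for the Jacobian of $C_{j-1}$. In both cases the pair $(C_{j-1},X_j)$ satisfies \eqref{independent} over every finite extension of $k$. Choose a line bundle $N$ of degree $a_j$ on $X_j$. It is very ample, since $a_j\geq3$.

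We also need a very ample line bundle $L$ of degree $b_j$ on $C_{j-1}$. For $j=1$ this is clear. For $j\geq2$, the curve $C_{j-1}$ has maps to $\pp^1_k$ of degrees $M_{j-1}d_0$ and $M_{j-1}d_1$. It thus has a line bundle of degree $M_{j-1}$, and we let $L$ be its power of degree $b_j$. This is very ample, because by \eqref{genus} for $j-1$,
\[b_j\geq Tm_{j-1}M_{j-1}\geq4B^2m_{j-1}M_{j-1}+3\geq2g_{j-1}+1 .\]

Let $C_j$ be a nice curve in $|L\boxtimes N|$. By adjunction, $2g_1-2\leq2a_1b_1\leq2B^2m_1M_1$, and for $j\geq2$,
\[2g_j-2\leq a_j(2g_{j-1}-2)+2a_jb_j\leq4B^2m_{j-1}M_j+2Bm_jM_j\leq4B^2m_jM_j .\]
This proves \eqref{genus}. We set $C=C_r$.

If we choose each $C_j$ by Lemma \ref{index}(a), then $m_j$ divides $\ind(C_j/k)$. Since $C$ maps to $C_j$, each $m_j$ divides $\ind(C/k)$, and hence so does $M$. If instead we choose each $C_j$ by Lemma \ref{index}(b), then $C(k)\neq\emptyset$. The rest of the proof applies to both choices. Fix a finite extension $K/k$ inside $\kb$.

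\smallskip\noindent\textbf{Step 3: The inclusions on the left.}
The maps $C\to X_j$ with $d_j\in\Lambda$ show that $M\Lambda\subseteq\Lambda(C/K)\subseteq\delta(C/K)$. By the Lefschetz hyperplane theorem, $\pi_1(C_i(\cc))$ surjects onto $\pi_1(C_{i-1}(\cc))\times\pi_1(X_i(\cc))$ for every $i$. So each map $C\to X_j$ is surjective on fundamental groups. When $d_j\notin\Lambda$, Lemma \ref{elliptic_fibers} over $K$ gives $Md_j\in\delta(C/K)$. Therefore $M\Delta\subseteq\delta(C/K)$.

\smallskip\noindent\textbf{Step 4: The inclusions on the right.}
We prove the following claim for $j=1,\dots,r$ by induction.
\begin{quote}
If $e$ lies in $\Lambda(C_j/K)$ (resp.\ $\delta(C_j/K)$) and $e/M_j\leq B+(r-j)\theta$, then some $n$ in $\Lambda$ (resp.\ $\Delta$) satisfies $0\leq n-e/M_j\leq j\theta$.
\end{quote}
For such an $e$ we have $e\leq(B+1)M_j<a_jb_j/8$, and
\[\frac{8e^2}{a_jb_j}\leq\frac{8(B+1)^2M_j}{T}=\theta M_j .\]
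Corollary \ref{product} over $K$ gives $e'=a_jy+b_jx$ with $0\leq e'-e\leq\theta M_j$, where one of the following holds:
\begin{enumerate}[(i)]
\item $y\in\Lambda_0(C_{j-1}/K)$ and $x\in\Lambda_0(X_j/K)$, not both zero;
\item $y\in\delta(C_{j-1}/K)$ and $x=0$;
\item $y=0$ and $x\in\delta(X_j/K)$.
\end{enumerate}
If $e\in\Lambda(C_j/K)$, we may assume that (i) holds.

For $j=1$, take $n=e'/M_1=d_0y+d_1x$, which lies in $\Lambda$. Now let $j\geq2$, so that
\[\frac{e'}{M_j}=\frac{y}{M_{j-1}}+d_jx .\]
In particular $y/M_{j-1}\leq B+(r-j+1)\theta$. If $y>0$, let $n'$ be the integer given by the claim for $j-1$ applied to $y$. If $y=0$, let $n'=0$. Put $n=n'+d_jx$. Then
\[n-\frac e{M_j}=\Big(n'-\frac{y}{M_{j-1}}\Big)+\frac{e'-e}{M_j}\in[0,j\theta].\]
In case (i) we have $n'\in\Lambda\cup\{0\}$. We also have $d_jx\in\Lambda\cup\{0\}$, because either $d_j\in\Lambda$, or $X_j$ is elliptic and so $x\neq1$. As $n>0$, it follows that $n\in\Lambda$. In case (ii) we have $n=n'\in\Delta$, and in case (iii) we have $n=d_jx\in\Delta$. This proves the claim.

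For $j=r$ the error is at most $r\theta=1/2$, so $n=\lceil e/M\rceil$. This gives the inclusions on the right for $e\leq BM$. For $e>BM$ we have $\lceil e/M\rceil\in\Lambda$ by the choice of $B$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main_pairs}]
Assume (1). The semigroup $\Lambda(C/k)$ contains all large multiples of the index, so $\Lambda$ is a numerical semigroup. Lemma \ref{necessity} gives $2\Delta\cup3\Delta\subseteq\Lambda$, and (2) follows.

Assume (2), and let $C$ be given by Theorem \ref{tower}, with index divisible by $M$. Intersecting the inclusions of that theorem with $M\nn$ gives
\[\Lambda(C/K)\cap M\nn=M\Lambda,\qquad\delta(C/K)\cap M\nn=M\Delta\]
for every finite extension $K/k$. By \eqref{sandwich}, both $\Lambda(C/k)$ and $\delta(C/k)$ are contained in $M\nn$, so they equal $M\Lambda$ and $M\Delta$. The index divides $\gcd(M\Lambda)=M$, so it equals $M$. This proves (3), which clearly implies (1).
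\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary, since $\delta(C/k)$ is admissible by Lemma \ref{necessity} and contains all large multiples of the index. Conversely, let $\Delta$ be admissible with $\gcd\Delta=1$. The set $\Lambda=\Delta^\circ$ is closed under addition and contains $2d$ and $3d$ for all $d\in\Delta$. It therefore has greatest common divisor $1$, and is a numerical semigroup. As $\Lambda\subseteq\Delta$, Theorem \ref{main_pairs} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_laws}]
If $r=1$ or all $n_i\geq2$, the implication follows from admissibility. Otherwise we may assume that $r\geq2$ and $n_1=1$. Put $s=n_2+\dots+n_r$, choose an odd integer $d>s$, and let
\[\Delta=\{2,d\}\cup\{2,d\}^\circ .\]
Every odd element of $\Delta$ other than $d$ is at least $3d$, so $d+2s\notin\Delta$. Theorem \ref{main_pairs}, applied to $\Delta^\circ\subseteq\Delta$, gives an integer $M$ and a curve $C/k$ with $\delta(C/k)=\wp(C)\cap M\nn=M\Delta$. Both implications fail for $d_1=Md$ and $d_2=\dots=d_r=2M$.
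\end{proof}

\begin{proof}[Proof of Theorem \ref{main_limits}]
Admissibility and closure under addition both pass to limit shapes. By Lemma \ref{necessity}, each of (2) and (3) therefore implies (1), and a limit shape of L\"uroth semigroups is closed under addition.

Suppose that $\Sigma$ is admissible. For $j\geq2$ put
\[T_j=\{\lceil js\rceil:s\in\Sigma\}\cup\{n\in\nn:n\geq j^2\},\qquad\Lambda_j=T_j^\circ,\qquad\Delta_j=T_j\cup T_j^\circ .\]
Then $\min\Delta_j=j$, and each $s\in\Sigma$ is the limit of $\lceil js\rceil/j$. Conversely, an element $n<j^2$ of $\Delta_j$ has the form $\sum n_i\lceil js_i\rceil$ with $s_i\in\Sigma$, where either there is a single term or all $n_i\geq2$. Then $s=\sum n_is_i$ lies in $\Sigma$, and
\[0\leq n-js\leq\sum n_i\leq n/j .\]
So each $x<j$ in $\Delta_j/j$ is within $x/j$ of the closed set $\Sigma$. Hence the sets $\Delta_j$ have limit shape $\Sigma$.

Apply Theorem \ref{tower} to $\Lambda_j\subseteq\Delta_j$. We obtain an integer $N_j$ and a nice curve $C_j$ with a $k$-point such that, if $A_j$ denotes either $\delta(C_j/k)$ or $\wp(C_j)$, then
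\[\Delta_j\subseteq A_j/N_j\subseteq\Delta_j+(-1,0].\]
In particular $(\min A_j)/N_j\in(j-1,j]$. It follows that the sets $A_j$ also have limit shape $\Sigma$, which proves (2) and (3).

If $\Sigma$ is closed under addition, take $\Lambda_j=\Delta_j$ to be the semigroup generated by $T_j$, and take $A_j=\Lambda(C_j/\kb)$. The same estimates hold with arbitrary positive coefficients $n_i$, and they prove the last statement.
\end{proof}

\subsection{Example: an extra relation in index one}

We close by justifying Remark \ref{rem_scale}. For odd $d\geq3$, the smallest admissible set containing $2$ and $d$ does not contain $3d+2$. The next proposition shows that none of these sets is itself a density degree set.

\begin{prop}\label{index_one}
Let $d\geq3$ be odd. If $2,d\in\delta(C/k)$, then $3d+2\in\Lambda(C/k)$.
\end{prop}

\begin{proof}
The index is $1$, so by Riemann--Roch we may assume that $C$ has genus $g\geq2$. Then $\min\delta(C/k)=2$. By the theorem of Harris--Silverman \cite{HS}, in the form \cite[Theorem 1.2(1)]{KV}, there is a double cover $\pi\colon C\to X$ over $k$, where $X$ is $\pp^1_k$ or an elliptic curve. Let $h\leq1$ be the genus of $X$, and let $\iota$ be the covering involution.

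We claim that some map $C\to\pp^1_k$ of degree at most $2d$ does not factor through $\pi$. If $d\in\Lambda(C/k)$, a map of degree $d$ will do. Otherwise take a set $\cP$ of points of degree $d$ as in Lemma \ref{necessity}. An $\iota$-invariant closed point of odd degree contains a fixed point of $\iota$, so some $P\in\cP$ is not invariant. By Lemma \ref{doubling} there is a map with fiber $2P$, and it does not factor through $\pi$. The Castelnuovo--Severi inequality now gives $g\leq2h+2d-1$.

Let $N$ be a line bundle of degree $d+1$ on $X$, and let $H=\pi^*N$, which is globally generated of degree $2d+2$. Write $\pi_*H=N\oplus N'$. If $h^0(N')=0$, then
\[h^0(H)=d+2-h<d+4-2h\leq3d+3-g .\]
If $h^0(N')>0$, then $h^1(H)=h^1(N')\leq1$, and so $h^0(H)\leq2d+4-g<3d+3-g$.

Let $Q$ be a closed point of degree $d$. By Riemann--Roch, $h^0(H(Q))\geq3d+3-g>h^0(H)$. So $Q$ is not in the base locus of $H(Q)$. That base locus is defined over $k$ and supported on $Q$, so it is empty. Hence $3d+2=\deg H(Q)$ lies in $\Lambda(C/k)$.
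\end{proof}

\end{document}
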